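\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vac}{|0\rangle}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{A Short Proof of the Existence of Large $N$ Limits of Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Gem\"unden and Keller on the existence of large $N$ limits of vertex algebras. A direct limit with convergent structure constants is a quotient of a subalgebra of a product of vertex algebras, and therefore inherits all the axioms at once. The Cauchy--Schwarz inequality bounds the modes of a tensor power independently of the number of factors, which gives limits of permutation orbifolds without any counting of cosets. We also show that their criterion for factorization is false as stated, and prove that it is sufficient under an additional hypothesis.
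\end{abstract}

\maketitle

\section{Introduction}
In this article we give short proofs that large $N$ limits of vertex algebras (VAs) exist. Such limits come from holography, where one studies a sequence of conformal field theories of growing central charge. The states of different members $V^N$ of the sequence are compared through linear connecting maps. These maps usually do not respect the products, so it is not automatic that the direct limit $V^\infty$ is a VA.

Gem\"unden and Keller developed a framework for this problem in \cite{GK22}, building on \cite{BKM15,GK19}. Their main theorem \cite[theorem 2.3]{GK22} is our theorem~\ref{thm:limit}:
\begin{theorem-non}
If all structure constants of a grading-restricted direct system converge, then their limits make $V^\infty$ a grading-restricted VA.
\end{theorem-non}
The proof in \cite{GK22} goes through the axioms one at a time, and treats Borcherds' identity by means of a reformulation in structure constants taken from \cite{GK19}. We observe instead that the convergent sequences of states form a VA, and that $V^\infty$ is its image under the map that takes the limit. Both proofs rest on the continuity of bilinear maps in finite dimensions, but ours does not need to write down Borcherds' identity. The device is Birkhoff's principle that identities pass to products, subalgebras and quotients \cite{Bir35}. It is close to the use of ultraproducts for large $N$ algebras in \cite{EKR20}. Limits of VAs whose structure constants are rational in a parameter were constructed earlier by Creutzig and Linshaw \cite{CL14}.

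The larger saving is in the application to permutation orbifolds \cite[theorem 4.6]{GK22}, which is our corollary~\ref{cor:orbifold}:
\begin{theorem-non}
Every nested oligomorphic sequence of permutation orbifolds of a grading-restricted VA of CFT type has bounded structure constants, and so has a subsequence with a VA-limit.
\end{theorem-non}
The original argument expands each structure constant over double cosets \cite[theorem 2.5]{GK19}, shows that the double cosets stabilize, and estimates each term by counting a product of three stabilizers. We show that the bound already holds in the full tensor power, before any group acts. It follows from the inequality $|\tr(\alpha\beta\gamma)|\leq\|\alpha\|_2\|\beta\|_2\|\gamma\|_2$, a weighted form of the Loomis--Whitney inequality \cite{LW49,Fri04}. The bound is a VA analog of Bonami's lemma on polynomials of low degree \cite{Bon70}. It applies to any graded subalgebras of tensor powers whose graded dimensions converge.

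Sections~\ref{s:limit} and~\ref{s:perm} contain the complete proofs of these two theorems. Section~\ref{s:fact}, which is not needed for them, concerns the remaining result announced in the introduction of \cite{GK22}: that the limit factorizes exactly when there are no finite orbits. This cannot be reproved, because the groups $S_N\wr S_2$ are a counterexample. In theorem~\ref{thm:fact} we prove the following substitute:
\begin{theorem-non}
A VA-limit of nested oligomorphic permutation orbifolds without finite orbits factorizes, provided that for each $L$ the dimensions of the non-trivial irreducible constituents of the permutation representation on $L$-tuples tend to infinity.
\end{theorem-non}

\section{Limits as quotients}\label{s:limit}

\subsection{Direct systems}
We work over $\C$ and write $Y(a,z)=\sum_k a_kz^{-k-1}$; see \cite{Kac98} for the axioms of a VA. A VA $V=\bigoplus_{n\in\Z}V_{(n)}$ is \emph{grading-restricted} if each $V_{(n)}$ is finite dimensional, the weights are bounded below, and
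\begin{equation}\label{weight}
\wt(a_kb)=\wt a+\wt b-k-1
\end{equation}
for homogeneous $a,b$. The last condition is the $L(0)$-bracket formula written in modes.

\begin{defn}\label{def:system}
A \emph{grading-restricted direct system} is a direct system $(V^N,f_{MN})$ of vector spaces, in which the $V^N$ are grading-restricted VAs and the $f_{MN}:V^M\to V^N$ preserve the grading and the vacuum, such that:
\begin{enumerate}
\item For each $n$, the map $f_{N,N+1}$ is bijective in weight $n$ for large $N$.
\item The weights of the $V^N$ have a common lower bound for large $N$.
\end{enumerate}
\end{defn}
This includes the systems of \cite[definition 2.3]{GK22}, where the $f_{MN}$ are also required to be injective.

Let $V^\infty$ be the direct limit. By (1) we may identify $V^N_{(n)}$ with the finite dimensional space $V^\infty_{(n)}$ for large $N$. It therefore makes sense to say that a sequence $a^N\in V^N_{(n)}$ converges to $a\in V^\infty_{(n)}$. For large $N$, the $k$-th product of $V^N$ becomes a bilinear map
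\begin{equation}\label{bilinear}
V^\infty_{(p)}\times V^\infty_{(q)}\to V^\infty_{(p+q-k-1)}\ .
\end{equation}
The \emph{structure constants} are the coefficients of these maps in a fixed homogeneous basis of $V^\infty$. If they all converge, then the maps (\ref{bilinear}) converge, and their limits define the products $a_kb$, and hence the map $Y_\infty$, on $V^\infty$. Expanding in the finite bases gives
\begin{equation}\label{cont}
a^N\to a\ ,\quad b^N\to b\qquad\Longrightarrow\qquad a^N_kb^N\to a_kb\ .
\end{equation}

\subsection{The limit theorem}
\begin{thm}\label{thm:limit}
If the structure constants of a grading-restricted direct system converge, then $(V^\infty,\vac,Y_\infty)$ is a grading-restricted VA. We call it the \emph{VA-limit} of the system.
\end{thm}
\begin{proof}
Discard finitely many $V^N$, so that the lower bound on the weights holds for all $N$. Then
\[
W=\bigoplus_{n\in\Z}\ \prod_N V^N_{(n)}
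\]
with termwise operations is a VA: the common lower bound gives $a_kb=0$ for large $k$, and the other axioms are identities that hold term by term. By (\ref{cont}), the convergent sequences span a vertex subalgebra $W_{\rm conv}$, and the linear map
\[
\lim:W_{\rm conv}\to V^\infty
\]
preserves the vacuum, the grading and all products. It is onto, as the eventually constant sequences show. Hence $V^\infty$ is a quotient of the VA $W_{\rm conv}$, so it is a VA and satisfies (\ref{weight}). By definition~\ref{def:system} its vacuum is non-zero, its weight spaces are finite dimensional, and its weights are bounded below.
\end{proof}

There are countably many structure constants, so a diagonal argument gives:
\begin{cor}\label{cor:bounded}
If each structure constant is bounded in $N$, then a subsequence of the system has a VA-limit.
\end{cor}

\section{Tensor powers and permutation orbifolds}\label{s:perm}

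\subsection{A uniform bound for tensor powers}
Fix a grading-restricted \emph{seed} VA $V$ of CFT type, that is $V=\C\vac\oplus V_+$ with $V_+=\bigoplus_{n\geq1}V_{(n)}$. Choose a homogeneous basis of $V$ containing $\vac$. For a finite set $I$, the tensor products $a=\bigotimes_{i\in I}a(i)$ of basis vectors form a basis of $V^{\otimes I}$. We call them \emph{basis tensors} and declare them orthonormal for a Hermitian form $(\,,)$, anti-linear in the first argument. This form is only a tool, and $V$ need not be unitary.

The \emph{support} of $a$ is the set of $i$ with $a(i)\neq\vac$. It has at most $\wt a$ elements. Every vector $u$ is an orthogonal sum $\sum_{A\subset I}u_A$, where $u_A$ collects the basis tensors of support $A$. For basis tensors,
\begin{equation}\label{product}
(c,Y(a,z)b)=\prod_{i\in I}\big(c(i),Y(a(i),z)b(i)\big)\ .
\end{equation}
A factor equals $1$ if all three of its entries are $\vac$. It vanishes if exactly two of them are, because $Y(\vac,z)$ is the identity and $Y(x,z)\vac\in V_+[[z]]$ for $x\in V_+$. This vanishing is also the starting point of \cite{BKM15,GK19,GK22}.

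We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of a matrix.

\begin{prop}\label{prop:bound}
Let $p,q,r\geq0$ and $k=p+q-r-1$. There is a constant $K$, independent of $I$, such that all $u,v,w\in V^{\otimes I}$ of weights $p,q,r$ satisfy
\begin{equation}\label{bound}
|(w,u_kv)|\leq\sum_{A,B,C\subset I}\big|(w_C,(u_A)_kv_B)\big|\leq K\,\|u\|\,\|v\|\,\|w\|\ .
\end{equation}
\end{prop}
\begin{proof}
Consider a non-zero term of the sum. By (\ref{product}), no point lies in exactly one of $A,B,C$. Setting $X_1=C\cap A$, $X_2=A\cap B$ and $X_3=B\cap C$, we therefore have
\begin{equation}\label{triangle}
A=X_1\cup X_2\ ,\qquad B=X_2\cup X_3\ ,\qquad C=X_3\cup X_1\ .
\end{equation}
All three vectors are the vacuum outside $A\cup B$, which has at most $p+q$ elements. The term can thus be computed in $V^{\otimes(p+q)}$, whose weight spaces are finite dimensional. So it is at most $\kappa\|u_A\|\|v_B\|\|w_C\|$, with $\kappa$ independent of $I,A,B,C$.

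Define matrices indexed by the subsets of $I$ by
\[
\alpha_{XX'}=\|u_{X\cup X'}\|\ ,\qquad\beta_{XX'}=\|v_{X\cup X'}\|\ ,\qquad\gamma_{XX'}=\|w_{X\cup X'}\|\ .
\]
By (\ref{triangle}) and Cauchy--Schwarz, the sum in (\ref{bound}) is at most
\[
\kappa\sum_{X_1,X_2,X_3}\alpha_{X_1X_2}\beta_{X_2X_3}\gamma_{X_3X_1}=\kappa\tr(\alpha\beta\gamma)\leq\kappa\,\|\alpha\|_2\|\beta\|_2\|\gamma\|_2\ .
\]
A set $A$ can be written as $X\cup X'$ in $3^{|A|}$ ways, so $\|\alpha\|_2^2=\sum_A3^{|A|}\|u_A\|^2\leq3^p\|u\|^2$. The same holds for $\beta$ and $\gamma$, and we can take $K=3^{(p+q+r)/2}\kappa$.
\end{proof}

\subsection{Limits of subalgebras}
Let $I_N$ be finite sets, and let $V^N\subset V^{\otimes I_N}$ be graded vertex subalgebras such that $\dim V^N_{(n)}$ converges for every $n$. We call connecting maps \emph{isometric} if, in each weight, $f_{N,N+1}$ is unitary for large $N$. Such maps always exist: send $\vac$ to $\vac$, and in each positive weight take any unitary map if the dimensions agree, and zero if they do not.

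\begin{thm}\label{thm:sub}
For any isometric connecting maps, the structure constants of $(V^N,f_{MN})$ are bounded, and a subsequence has a VA-limit.
\end{thm}
\begin{proof}
The space $V^\infty_{(n)}$ inherits the inner product of $V^N_{(n)}$ for large $N$. In an orthonormal basis, the structure constants are numbers $(w,u_kv)$ with $u,v,w$ unit vectors of $V^{\otimes I_N}$ of fixed weights. Apply proposition~\ref{prop:bound} and corollary~\ref{cor:bounded}.
\end{proof}

\subsection{Permutation orbifolds}\label{ss:orbifold}
Let $G_N$ be a group of permutations of $I_N$, and let $V^N=(V^{\otimes I_N})^{G_N}$ be the \emph{permutation orbifold}. It has an orthonormal basis with one vector
\[
e^N_a=|G_Na|^{-1/2}\sum_{b\in G_Na}b
\]
for each orbit of basis tensors. Theorem~\ref{thm:sub} thus gives a limit as soon as the number of orbits of each weight converges. It only remains to check that the particular connecting maps of \cite{GK22} are isometric.

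Let $I_N=\{1,\dots,i_N\}$ with $i_N$ increasing. We regard tensors on $I_N$ as tensors on $I_{N+1}$ by appending vacua.
\begin{defn}\label{def:nested}
The family $(G_N)$ is \emph{nested oligomorphic} if:
\begin{enumerate}
\item The number of orbits of basis tensors of each weight converges.
\item For each finite set $\cK$, the group $G(\cK)^N$ induced on $\cK$ by its setwise stabilizer in $G_N$ is independent of $N$ for large $N$.
\item Basis tensors in different $G_N$-orbits lie in different $G_{N+1}$-orbits.
\end{enumerate}
\end{defn}
In \cite{GK19,GK22} the nesting condition is phrased through the setwise stabilizer of $I_N$ in $G_{N+1}$, and (3) is the form in which it is used there. The phrasing does not affect the existence of a limit, for which (1) alone suffices.

By (1) and (3), in each weight $G_Na\mapsto G_{N+1}a$ is a well-defined bijection of orbits for large $N$. In this range, the connecting maps of \cite{GK22} send $\phi_a^N$ to $\phi_a^{N+1}$, where
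\[
\phi^N_a=\big(|G_N|\,|\hat G_N^{\cK}|\big)^{-1/2}\sum_{\sigma\in G_N}\sigma a\ ,
\]
$\cK$ is the support of $a$, and $\hat G_N^\cK$ is its pointwise stabilizer.\footnote{Up to factors independent of $N$, this is the normalization used for the structure constants in \cite[section 4.3]{GK22}. The prefactor printed in \cite[definition 4.2]{GK22} must be multiplied by $|G_{N+1}|/|G_N|$ to agree with it, and to preserve the vacuum.} By the orbit-stabilizer theorem $\phi^N_a=s^{1/2}e^N_a$, where $s$ is the number of elements of $G(\cK)^N$ that fix $a$. By (2), $s$ is eventually constant. Hence $f_{N,N+1}(e_a^N)=e_a^{N+1}$ for large $N$, so the maps are isometric, and theorem~\ref{thm:sub} gives:

\begin{cor}\label{cor:orbifold}
For any seed $V$ and any nested oligomorphic family, the system $(V^N,f_{MN})$ of permutation orbifolds has bounded structure constants. A subsequence of it has a grading-restricted VA-limit.
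\end{cor}

\section{Factorization of the limit}\label{s:fact}
Following \cite{GK22}, a VA \emph{factorizes} if it has a set of generators whose modes have scalar commutators. A family $(G_N)$ has \emph{no finite orbits} if the length of the $G_N$-orbit of each finite non-empty set tends to infinity. In this section, a limit of permutation orbifolds means a limit as in corollary~\ref{cor:orbifold}.

\subsection{A counterexample}
Theorem 6.4 of \cite{GK22} asserts that the limit factorizes whenever there are no finite orbits. Its proof assumes that, for $k\geq0$, the product $(u_A)_kv_B$ vanishes unless $A=B$. In fact $A$ and $B$ only have to meet, and the conclusion can fail.

Let $G_N=S_N\wr S_2$ be the group of permutations of $\{1,\dots,2N\}$ that preserve the relation of having equal parity. An orbit of basis tensors is described by the unordered pair of multisets of non-vacuum entries on the two parity classes. The group $G(\cK)^N$ consists of the permutations of $\cK$ that preserve the relation. So the family is nested oligomorphic, in either phrasing. It is transitive, and hence has no finite orbits.

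\begin{prop}\label{prop:counter}
If $V$ is the Heisenberg VA of rank one, then no limit of the orbifolds by $S_N\wr S_2$ factorizes.
\end{prop}
\begin{proof}
Let $J$ be the generator of $V$, with $[J_m,J_n]=m\delta_{m,-n}$, and include $J$ and $J_{-1}J$ in the basis. Write $J^{(i)}$ for its copy in the $i$-th factor. The vectors $J^\pm=(2N)^{-1/2}\sum_i(\pm1)^iJ^{(i)}$ generate commuting Heisenberg algebras. The group fixes $J^+$, and fixes $J^-$ up to sign. So $J^+$ spans $V^N_{(1)}$, and the Virasoro vectors $\omega^\pm=\frac12J^\pm_{-1}J^\pm$ lie in $V^N$. They satisfy
\begin{equation}\label{vir}
\omega^\pm_1\omega^\pm=2\omega^\pm\ ,\qquad\omega^\pm_1\omega^\mp=0\ .
\end{equation}
Let $e,e',e''$ be the normalized orbit sums of $J^{(1)}_{-1}J^{(1)}$, $J^{(1)}_{-1}J^{(3)}$ and $J^{(1)}_{-1}J^{(2)}$. These orbits have $2N$, $N(N-1)$ and $N^2$ elements, so
\[
\omega^\pm=(8N)^{-1/2}e+\tfrac12(1-1/N)^{1/2}e'\pm\tfrac12e''\ \longrightarrow\ \tfrac12(e'\pm e'')\ .
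\]
The two limits, again written $\omega^\pm$, are linearly independent. By (\ref{cont}) they satisfy (\ref{vir}) and $\omega^+=\frac12J^+_{-1}J^+$.

Suppose that $V^\infty$ factorizes. After subtracting multiples of $\vac$, the generators lie in $V^\infty_+$; we do not assume that they are homogeneous. Since the commutators are scalars, $V^\infty_+$ is spanned by the vectors $a^1_{-n_1}\cdots a^l_{-n_l}\vac$, with generators $a^i$ and $l,n_i\geq1$. Those with $l=1$ span a space $U$ whose modes also have scalar commutators. Those with $l\geq2$ lie in the graded space
\[
Q=\operatorname{span}\{x_{-n}y:x,y\in V^\infty_+,\ n\geq1\}\ ,
\]
whose part of weight at most $2$ is $\C\omega^+$. As $\omega^-\in U+Q$, there is a vector
\[
t=\omega^-+\mu\omega^++(\text{terms of weight at least }3)\in U\ .
\]
Then $t_1t=[t_1,t_{-1}]\vac\in\C\vac$. But by (\ref{vir}) its component of weight $2$ is $2\omega^-+2\mu^2\omega^+\neq0$.
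\end{proof}

The converse direction of the criterion also fails for general seeds, since a commutative seed gives a commutative limit for every family.

\subsection{A sufficient condition}
In the example, $J^-$ spans a non-trivial representation of bounded dimension. We now exclude this. Let $d_N(L)$ be the smallest dimension of a non-trivial irreducible constituent of the permutation module $\C[I_N^L]$.

\begin{thm}\label{thm:fact}
Let $(G_N)$ be nested oligomorphic with no finite orbits, and suppose that $d_N(L)\to\infty$ for every $L$. Then every limit of the permutation orbifolds factorizes.
\end{thm}
The hypothesis holds for $S_N$: for $N\geq L+2$ the alternating group has the same orbits on $L$-tuples, and the least dimension of its non-trivial irreducible representations diverges. We do not claim that the hypothesis is necessary.

Step 2 below is our version of the suppression of triple overlaps in \cite{BKM15} and \cite[proposition 6.3]{GK22}. Step 3 uses the eigenvalue multiplicity argument of Sarnak--Xue and Gowers \cite{SX91,Gow08}. It is analogous to the vanishing of contractions in the fourth moment theorem \cite{NP05}.

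\begin{proof}
We may assume $V_+\neq0$. The orthonormal basis of orbit sums grades $V^\infty$ by weight, and also by \emph{length}, the size of the support.

\emph{Step 1: Generators.} For basis tensors with disjoint supports, let $a\cdot b$ be the basis tensor that carries the non-vacuum entries of both. Set $a\cdot b=0$ if the supports meet, and extend bilinearly. For $u$ of weight $p$, define the matrix $M_u(a,b)=(a\cdot b,u)$. A basis tensor of weight $p$ is a product in at most $2^p$ ways, so $\|M_u\|_2\leq2^{p/2}\|u\|$. In particular this product has bounded structure constants on $V^N$, and after passing to a further subsequence it converges to a product on $V^\infty$.

Let $P$ be the orthogonal complement of the span of $V^\infty_+\cdot V^\infty_+$ in $V^\infty_+$. It is graded by weight and length. If $x,y$ have lengths $l,m$, then $x_{-1}y-x\cdot y$ is a sum of vectors of length less than $l+m$. This holds for basis tensors by (\ref{product}), and passes to the limit. By induction on the length, $P$ generates $V^\infty$.

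By the commutator formula $[u_m,v_n]=\sum_{k\geq0}\binom mk(u_kv)_{m+n-k}$, it remains to show the following. If $u,v\in P$ have weights $p,q$, if $k\geq0$, and if $w\in V^\infty$ has weight $r=p+q-k-1>0$, then $(w,u_kv)$, computed in $V^N$, tends to zero. We expand it over supports $A,B,C$ as in proposition~\ref{prop:bound}.

\emph{Step 2: Terms with $A\cap B\cap C\neq\emptyset$.} By the bijection of orbits in section~\ref{ss:orbifold}, every $G_N$-orbit in $I_N$ meets a fixed $I_M$. So the length $\ell_N$ of the shortest one tends to infinity. Put $u^i=\sum_{A\ni i}u_A$, and similarly for $v$ and $w$. Then $\sum_i\|u^i\|^2\leq p\|u\|^2$. Since $\|u^i\|$ is constant on orbits, $\|u^i\|^2\leq p\|u\|^2/\ell_N$. By (\ref{bound}) and Cauchy--Schwarz, these terms contribute at most
\[
K\sum_i\|u^i\|\|v^i\|\|w^i\|\leq K(pqr/\ell_N)^{1/2}\|u\|\|v\|\|w\|\ \to\ 0\ .
\]

\emph{Step 3: The other terms.} Now the sets $X_1,X_2,X_3$ in (\ref{triangle}) are disjoint. If $X_2=\emptyset$, then (\ref{product}) has no pole, and the term vanishes because $k\geq0$. Let $L=\max(p,q,r)$, and index all matrices by the basis tensors of weight at most $L$. Define
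\[
R(a,b)=(\vac,Y(a,1)b)\ ,\qquad S(c,a)=(c,Y(a,1)\vac)\ ,
\]
except that $R(\vac,\vac)=0$. Both matrices are block diagonal with respect to supports, and a block depends only on the size of its support. So their operator norms are bounded in $N$. Splitting the product (\ref{product}) over $X_1,X_2,X_3$, which contribute $S$, $R$ and the identity matrix, shows that the remaining terms add up to
\[
\tr\big(M_u\,R\,M_v\,\overline{M_w}\,S\big)\ .
\]
Let $M^+$ denote $M$ with the vacuum row and column set to zero. In the terms with $X_1\neq\emptyset$ we can replace $M_u$ by $M_u^+$. In the others $X_3\neq\emptyset$, since $r>0$, and we can replace $M_u$ by its vacuum row and $M_v$ by $M_v^+$. The inequality $|\tr(\alpha\beta\gamma)|\leq\|\alpha\|_\op\|\beta\|_2\|\gamma\|_2$ then bounds the trace by a constant times $\|M_u^+\|_\op+\|M_v^+\|_\op$.

The matrix $M_u^+$ commutes with $G_N$. On the invariant vectors, which form a space of bounded dimension, its entries are the numbers $(e^N_a\cdot e^N_b,u)$ with $a,b\neq\vac$. They tend to zero because $u\in P$. On the orthogonal complement, each eigenspace of $(M_u^+)^*M_u^+$ is a $G_N$-module without invariants. Its constituents occur in $\C[I_N^L]$, since each orbit of basis tensors of weight at most $L$ is a quotient of an orbit of $L$-tuples. Every eigenvalue there has multiplicity at least $d_N(L)$, and so is at most $\|M_u\|_2^2/d_N(L)$. Hence $\|M_u^+\|_\op\to0$, and the same holds for $v$.
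\end{proof}

\end{document}
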